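\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}

\begin{document}
\begin{center}
\large{\textbf{Minimax Regret of Exact Thompson Sampling: Gaussian Tree Priors and Nonparametric Contextual Bandits}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Thompson sampling plays the action that is best under one draw from the posterior. The available frequentist guarantees in nonparametric bandit problems alter this rule by inflating, clipping or tilting the posterior. We show that no alteration is needed. For finitely many arms with $\beta$-H\"older mean rewards on $[0,1]^d$, $0<\beta\leq1$, and margin exponent $\alpha$, sampling from the exact posterior of a fixed Gaussian prior on the dyadic tree has regret $O(T^{1-\beta(1+\alpha)/(2\beta+d)})$. This is the minimax order, with no logarithmic factor. The prior depends on $\beta$, but not on the horizon, the H\"older constant, the margin or the covariate distribution, and $d$ can be replaced by the intrinsic dimension. With a continuum of actions, the same prior attains the rate of the zooming algorithm up to a factor $e^{C\sqrt{\log T}}$. The proof reduces the posterior at each point to a scalar white noise posterior, with the sharp Gaussian constant, uniformly in time and for any adaptive design.
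\end{abstract}

\noindent\textbf{Keywords:} Thompson sampling, Bandits with covariates, Minimax regret, Margin condition, Gaussian process prior, Adaptive design, Zooming dimension.\\

\noindent\textbf{MSC2020 classifications:} Primary 62L05; secondary 62G08, 62C10, 62C20

\section{Introduction}
Consider the $K$-armed bandit model with covariates
\begin{align}\label{eq:model}
Y_t=f_{A_t}(X_t)+\varepsilon_t,\qquad t=1,2,\dotsc.
\end{align}
In round $t$ the statistician sees a covariate $X_t\in[0,1]^d$, chooses an arm $A_t\in\{1,\dotsc,K\}$ and receives the reward $Y_t$. The functions $f_1,\dotsc,f_K$ are unknown and H\"older continuous of order $\beta\in(0,1]$, and the errors are sub-Gaussian. With $\Delta_a=\max_bf_b-f_a$ the gap of arm $a$, a policy is judged by its regret
\begin{align*}
\Reg_T=\E\sum_{t=1}^T\Delta_{A_t}(X_t).
\end{align*}
The expectation is frequentist: the functions $f_a$ are fixed.

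The minimax theory of \eqref{eq:model} is well developed. Under a margin condition with exponent $\alpha$, Rigollet and Zeevi \cite{RZ} proved a lower bound of order $T^{1-\beta(1+\alpha)/(2\beta+d)}$. Perchet and Rigollet \cite{PR} attained it with an elimination policy that is tuned to the horizon and the H\"older constant. Reeve et al.~\cite{RMB} gave a nearest neighbour policy that needs neither of these and adapts to the intrinsic dimension, at the price of logarithmic factors. For a continuum of actions, the corresponding policies are the zooming algorithms of Kleinberg et al.~\cite{KSU} and Slivkins \cite{Slivkins}. All of these policies are built from explicit confidence bounds.

The standard Bayesian policy is Thompson sampling \cite{Thompson}. For finitely many arms without covariates it has near optimal frequentist regret (Agrawal and Goyal \cite{AG17}). With covariates the position is different. The usual bounds for linear models inflate the posterior variance \cite{AG13}, and Hamidi and Bayati \cite{HB} and Zhang \cite{Zhang} gave examples in which the unmodified rule performs badly. For Gaussian process priors, Chowdhury and Gopalan \cite{CG} inflate the variance and Roy et al.~\cite{Roy} temper the likelihood. For Mat\'ern kernels, both bounds exceed the minimax rate by a power of $T$. Kang et al.~\cite{KHL} use clipped random draws inside the zooming algorithm. The results of Grant and Leslie \cite{GL} and Hong et al.~\cite{Hong} concern the exact posterior, but they bound the regret averaged over the prior.

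The closest work is that of Deng et al.~\cite{Deng}, who study \eqref{eq:model} with regression tree priors. They obtain the frequentist rate $T^{(\beta+d)/(2\beta+d)}$, up to logarithms, after adding the ``feel-good'' tilt of \cite{Zhang} to the posterior, and they stress that this gives no frequentist bound for Thompson sampling itself. The question is therefore whether the unmodified rule, with some prior, is minimax in \eqref{eq:model}. We know of no such result, even without a margin condition and up to logarithms.

In this paper we answer the question positively, for every $\beta\in(0,1]$ and every $d$. The prior is a sum of independent Gaussian step functions, one on each dyadic cube, and it is fixed once and for all. Theorem \ref{th:main} shows that Thompson sampling with this prior has regret of exactly the minimax order in $T$. It also adapts to the H\"older constant, the margin and the intrinsic dimension without knowing the horizon, so for fixed $K$ it removes the logarithmic factors in \cite{RMB}. Theorem \ref{th:zoom} treats a continuum of actions.

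The main difficulty is that the algorithm selects its own design. An arm that is underestimated in some region is rarely played there, and the time needed to recover is exponential in the square of the standardized error. We therefore need a pointwise error bound with the exact Gaussian constant. Controlling a regression posterior through a scalar white noise posterior, after bounding the interference from the other coordinates, is a device of Yoo et al.~\cite{YRR}, who rely on a nearly orthogonal fixed design. An adaptive design has no such structure. We use instead a maximum principle for the tree prior, together with a randomized rounding of the posterior covariance.

Section \ref{sec:notation} fixes notation and Section \ref{sec:prior} defines the prior and the policy. The regret bounds are in Section \ref{sec:result}, followed by a discussion of their limits. Section \ref{sec:conf} explains why the usual confidence bound is insufficient and states the one that replaces it. Proofs are in Section \ref{sec:proof} and technical lemmas in Section \ref{sec:tech}.

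\section{Notations}\label{sec:notation}
We write $\|\cdot\|$ for the maximum norm and $\mathbb{B}(x,r)$ for its closed balls. For $j\geq0$, divide $[0,1]^d$ into $2^{jd}$ dyadic cubes of side $2^{-j}$, half open except on the upper faces of $[0,1]^d$. These are the cubes of level $j$, and the word cube always refers to one of them. The level of a cube $P$ is $|P|$ and its parent is $P^+$. Cubes with the same parent are siblings. The cube of level $j$ containing $x$ is $Q_j(x)$.

The letter $C$ denotes a positive constant that may change from line to line. It depends only on $d,\beta,L,\tau,\sigma$, introduced below, and on the constants in the hypotheses of the statement at hand. In particular it does not depend on $T$ or $K$.

\section{Thompson sampling with a Gaussian tree prior}\label{sec:prior}
Fix any $\tau>0$ and put $s_j=\tau2^{-j\beta}$ and $s_P=s_{|P|}$. The prior for the mean reward of arm $a$ is the law of
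\begin{align}\label{eq:prior}
F_a(x)=\sum_Ps_P\,\zeta_{a,P}\one_P(x),\qquad\zeta_{a,P}\overset{i.i.d.}{\sim}\mathrm{N}(0,1),
\end{align}
where the sum is over all cubes. This is a centered Gaussian process with covariance $\kappa(x,y)=\sum_Ps_P^2\one_P(x)\one_P(y)$. Finite Gaussian trees of this kind were used for Thompson sampling in \cite{Hong}.

We combine \eqref{eq:prior} with a Gaussian likelihood of variance $\sigma^2$. Suppose that before round $t$ arm $a$ has been played at $x_1,\dotsc,x_N$, with rewards $y_1,\dotsc,y_N$. Under the posterior the arms are independent, and $F_a(x)$ is normal with mean and variance
\begin{align}\label{eq:post}
m_{a,t}(x)=\sum_{r=1}^Nw_ry_r,\qquad v_{a,t}(x)=\kappa(x,x)-\sum_{r=1}^Nw_r\kappa(x_r,x).
\end{align}
Here $w=(\Sigma+\sigma^2I)^{-1}(\kappa(x_r,x))_{r\leq N}$ and $\Sigma=(\kappa(x_r,x_{r'}))_{r,r'\leq N}$. In round $t$, Thompson sampling draws independent variables
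\begin{align*}
G_{a,t}\sim\mathrm{N}\big(m_{a,t}(X_t),v_{a,t}(X_t)\big),\qquad a=1,\dotsc,K,
\end{align*}
and plays an arm with the largest draw. There is no initial phase and no forced exploration.

Let $\F_t$ be generated by the whole covariate sequence and by the draws, actions and rewards of the first $t$ rounds. The covariates may thus be deterministic or random, but they do not react to the policy.

\begin{assumption}\label{as:model}
For some $\beta\in(0,1]$ and $L>0$, and for all $a,x,y$, we have $|f_a(x)|\leq L$ and $|f_a(x)-f_a(y)|\leq L\|x-y\|^\beta$. Moreover, $\E(e^{\lambda\varepsilon_t}\mid\F_{t-1},A_t)\leq e^{\lambda^2\sigma^2/2}$ for all $t$ and all real $\lambda$.
\end{assumption}

Assumption \ref{as:model} is in force throughout. It covers $\mathrm{N}(0,\sigma^2)$ errors, for which \eqref{eq:post} is the posterior under the true likelihood. It also covers rewards in $[0,1]$, with $\sigma=1/2$. For i.i.d.~covariates with law $P_X$ we use the margin condition of \cite{RZ,PR}, which is void when $\alpha=0$.

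\begin{assumption}\label{as:margin}
For some $\alpha\geq0$ and $C_0\geq1$, and for all $\delta>0$,
\begin{align*}
P_X\{x:0<\Delta_a(x)\leq\delta\text{ for some }a\}\leq C_0\delta^\alpha.
\end{align*}
\end{assumption}

\section{Minimax regret}\label{sec:result}
We begin with a bound on the number of mistakes of a given size. Let $\mathcal{X}$ be a fixed Borel set that contains all covariates almost surely. For integers $k\geq0$ put $\delta_k=2L2^{-k}$ and
\begin{align*}
S_{a,k}=\{x\in\mathcal{X}:\delta_k/2<\Delta_a(x)\leq\delta_k\}.
\end{align*}
Let $\mathcal{N}_{a,k}$ be the least number of balls of radius $2^{-k/\beta}$ that cover $S_{a,k}$, and let $n_{a,k}=\E\#\{t\leq T:X_t\in S_{a,k}\}$.

\begin{proposition}\label{prop:count}
For all $a,k,T$ and every $z\geq1$,
\begin{align*}
\E\#\{t\leq T:X_t\in S_{a,k},\,A_t=a\}\leq C\left(\mathcal{N}_{a,k}\,\delta_k^{-2}e^{C\sqrt z}+n_{a,k}\,e^{-z}\right).
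\end{align*}
\end{proposition}

Thus the sampler spends about $\delta^{-2}$ rounds on each ball of radius $\delta^{1/\beta}$ where an arm has gap about $\delta$. The horizon enters only through $n_{a,k}$, and $z$ can be chosen separately for each $k$. This is why no logarithm appears in the next result.

\begin{theorem}[Minimax regret]\label{th:main}
Let the covariates be i.i.d.~with law $P_X$ and support $\mathcal{X}$, and let Assumption \ref{as:margin} hold.\\
(a) Regular covariate distributions:\\
Suppose that $P_X(\mathbb{B}(x,r))\geq c_0r^{d_0}$ for some $c_0,d_0>0$, all $x\in\mathcal{X}$ and all $r\in(0,1]$. If $\alpha\beta<\beta+d_0$, then for all $T\geq1$,
\begin{align*}
\Reg_T\leq Ce^{C\sqrt{\log K}}\,T\left(\frac KT\right)^{\frac{\beta(1+\alpha)}{2\beta+d_0}}.
\end{align*}
(b) Arbitrary covariate distributions:\\
Suppose only that $\mathcal{X}$ can be covered by $C_0r^{-d_0}$ balls of radius $r$ for every $r\in(0,1]$. Then for all $T\geq1$,
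\begin{align*}
\Reg_T\leq Ce^{C\sqrt{\log K}}\,T\left(\frac KT\right)^{\frac{\beta(1+\alpha)}{(2+\alpha)\beta+d_0}}.
\end{align*}
With $\alpha=0$, this bound holds for every covariate sequence in $\mathcal{X}$, i.i.d.~or not.
\end{theorem}

\begin{remark}
If $P_X$ has a density bounded away from zero on $[0,1]^d$, then (a) applies with $d_0=d$ and gives $\Reg_T\leq C_KT^{1-\beta(1+\alpha)/(2\beta+d)}$. This order cannot be improved. By Theorem 4.1 of \cite{RZ}, for two arms, uniform covariates, Gaussian or Bernoulli rewards and $0<\alpha\beta<1$, every policy has worst case regret at least a constant multiple of it. See \cite{PR}, which also draws on \cite{AT}, for optimality at larger $\alpha$. The restriction in (a) includes the whole range $\alpha\beta\leq d$, outside of which the best arm does not depend on the covariate \cite[Proposition 3.1]{PR}. In (b) one may always take $d_0=d$. The exponent is then the one found by Audibert and Tsybakov \cite{AT} for classification without a lower bound on the density.
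\end{remark}

Now let the actions range over $[0,1]^{d'}$ and put $D=d+d'$, where $d=0$ is allowed. The model is $Y_t=f(X_t,A_t)+\varepsilon_t$, with Assumption \ref{as:model} imposed on the single function $f$ on $[0,1]^D$. The gap is $\Delta(x,a)=\max_bf(x,b)-f(x,a)$ and the regret is $\Reg_T=\E\sum_{t\leq T}\Delta(X_t,A_t)$. We place one prior \eqref{eq:prior} on $[0,1]^D$. Let $\Gamma_t$ be the set of points $(X_t,a)$ such that $a$ is the center of a cube of $[0,1]^{d'}$ of level $\lceil\beta^{-1}\log_2t\rceil$. In round $t$ the sampler draws a function $G_t$ from the posterior and plays its maximizer over $\Gamma_t$.

\begin{theorem}[Continuum of actions]\label{th:zoom}
Suppose that for some $d_z\geq d$ and all $\delta\in(0,4L]$, the set $\{\Delta\leq\delta\}$ can be covered by $C_0\delta^{-d_z/\beta}$ balls of radius $\delta^{1/\beta}$. Then for all $T\geq2$,
\begin{align*}
\Reg_T\leq T^{\frac{\beta+d_z}{2\beta+d_z}}\,e^{C\sqrt{\log T}},
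\end{align*}
where $C$ may also depend on $d'$.
\end{theorem}

The number $d_z$ is a version of the zooming dimension, and $d_z=D$ is always admissible. For $\beta=1$ the exponent is $(d_z+1)/(d_z+2)$, as for the algorithms of \cite{KSU,Slivkins}. Those algorithms lose only a logarithmic factor, so here we match them up to $T^{o(1)}$.

\subsection{Discussion on \eqref{eq:prior}: limits on the smoothness}\label{sec:limits}
The only feature of the reward functions that the prior uses is $\beta$. Adaptation to $\beta$ is in general impossible for any policy (Gur et al.~\cite{GMW}), so it is natural to ask what happens with $s_j=\tau2^{-j\gamma}$ and $\gamma\neq\beta$. If $\gamma<\beta$, then Assumption \ref{as:model} holds with $\gamma$ in place of $\beta$, and so do the results above. An error in the other direction is far more costly.

\begin{proposition}\label{prop:smooth}
Let $0<\beta<\gamma\leq1$ and use the prior \eqref{eq:prior} with $s_j=\tau2^{-j\gamma}$. Let $K=2$, let the covariates be i.i.d.~uniform and let the errors be $\mathrm{N}(0,\sigma^2)$. For all large $T$ there are $f_1,f_2$ satisfying Assumption \ref{as:model} for which $\Reg_T\geq Te^{-C\sqrt{\log T}}$.
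\end{proposition}

Our results have three further limits. They do not cover $\beta>1$, for which Hu et al.~\cite{HKM} give optimal elimination policies, because our proof needs the weights in \eqref{eq:post} to be nonnegative. The factor $e^{C\sqrt{\log K}}$ is larger than the power of $\log K$ in \cite{PR}. Finally, the constants that we obtain grow quickly with $L/\tau$.

\section{The self-normalized confidence bound}\label{sec:conf}
Frequentist analyses of Gaussian process bandits usually start from the self-normalized inequality \cite{APS,CG}. In its standard form, for $f$ in the reproducing kernel Hilbert space $\mathbb{H}$ of the prior, it gives with probability at least $1-e^{-z}$
\begin{align}\label{eq:self}
|m_t(x)-f(x)|\leq\left(\|f\|_{\mathbb{H}}+\sqrt{\log\det(I+\sigma^{-2}\Sigma)+2z}\right)\sqrt{v_t(x)}.
\end{align}
This is of no use here. A H\"older function need not belong to $\mathbb{H}$. More seriously, the log-determinant grows as a power of $t$, since it counts degrees of freedom over the whole domain. The lower bound that \eqref{eq:self} gives for the chance of an optimistic draw is therefore exponentially small, which is the reason for variance inflation. Whether the log-determinant is necessary was asked by Vakili et al.~\cite{VSJ}, and Hu and Simchi-Levi \cite{HS} showed that for general kernels it cannot be replaced by a power of $\log t$. For the tree prior it can be removed altogether.

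\begin{proposition}\label{prop:conf}
Let the arms be chosen by any policy. For each arm $a$ and cube $Q$ there is a random variable $Z_{a,Q}\geq0$ with
\begin{align}\label{eq:tail}
\Prob(Z_{a,Q}>z\mid\F_0)\leq2e^{-z},\qquad z\geq0,
\end{align}
such that for all $t\geq1$ and all $x\in Q$,
\begin{align}\label{eq:conf}
|m_{a,t}(x)-f_a(x)|\leq\sqrt{2Z_{a,Q}\,v_{a,t}(x)}+B\left(s_Q+\frac{v_{a,t}(x)}{s_Q}\right).
\end{align}
The constant $B$ depends only on $d$, $\beta$ and $L/\tau$. The same holds for a continuum of actions, with one arm and with $D$ in place of $d$.
\end{proposition}

When $v_{a,t}(x)$ is of order $s_Q^2$, the standardized error is at most $\sqrt{2Z_{a,Q}}$ plus a constant. This is the tail of a single observation in Gaussian white noise. The constant $2$ matters. An optimistic draw has probability about $e^{-Z_{a,Q}}$, so the waiting time for one is about $e^{Z_{a,Q}}$. By \eqref{eq:tail}, this has mean at most $1+2z$ once $Z_{a,Q}$ is truncated at $z$.

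\section{Proofs}\label{sec:proof}
Dividing the rewards, $L$ and $\tau$ by $\sigma$, we assume from now on that $\sigma=1$. We put $C_1=1+2/(4^\beta-1)$. The constant $B_1$ and the increasing function $\Psi$ are those of Lemma \ref{lem:scalar}. Sections \ref{sec:scalar}, \ref{sec:confproof} and \ref{sec:tech} do not use the results proved in Section \ref{sec:mainproof}.

\subsection{Proof of the results in Section \ref{sec:result}}\label{sec:mainproof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $j$ be the least level with $2L2^{-j\beta}\leq\delta_k/4$ and $B_1\sqrt z\,s_j\leq\delta_k/4$. Then $2^{j\beta}\leq C2^k\sqrt z$. Hence $s_j^{-2}\leq Cz\delta_k^{-2}$, and $S_{a,k}$ meets at most $Cz^{d/(2\beta)}\mathcal{N}_{a,k}$ cubes of level $j$. In such a cube $Q$ pick a point of $S_{a,k}$, and let $b$ be a best arm at this point. Then
\begin{align*}
\inf_Qf_b-\sup_Qf_a\geq\delta_k/2-2L2^{-j\beta}\geq B_1\sqrt z\,s_j.
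\end{align*}
Apply Lemma \ref{lem:cube} with $S=Q\cap S_{a,k}$ and sum over $Q$. The powers of $z$ are absorbed in $e^{C\sqrt z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $p=2+d_0/\beta$ in case (a) and $p=2+\alpha+d_0/\beta$ in case (b). In both cases $p>1+\alpha$. We claim that
\begin{align}\label{eq:two}
n_{a,k}\leq CT\delta_k^\alpha,\qquad\mathcal{N}_{a,k}\leq C\delta_k^{\alpha+2-p}.
\end{align}
The first bound follows from Assumption \ref{as:margin}, and holds for any covariate sequence if $\alpha=0$. In case (b) the second is the covering hypothesis. In case (a), put $r=2^{-k/\beta}$ and take a maximal subset of $S_{a,k}$ whose points are more than $r$ apart. It has at least $\mathcal{N}_{a,k}$ points, and the balls of radius $8^{-1/\beta}r$ around them are disjoint. The function $\Delta_a$ is H\"older with constant $2L$, so on each of these balls it stays within $\delta_k/8$ of its value at the center. Their union therefore lies in $\{0<\Delta_a\leq2\delta_k\}$. Comparing masses gives $\mathcal{N}_{a,k}\,r^{d_0}\leq C\delta_k^\alpha$, which proves \eqref{eq:two}.

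Since $\Reg_T\leq2LT$, we may assume $T\geq K$. Let $\epsilon=(K/T)^{1/p}$. The rounds with $\Delta_{A_t}(X_t)\leq\epsilon$ contribute at most $C_0T\epsilon^{1+\alpha}$. Every other round has $X_t\in S_{A_t,k}$ for some $k$ with $\delta_k>\epsilon$. For such $k$ we apply Proposition \ref{prop:count} with
\begin{align*}
z=1+\log(T\delta_k^p)=1+\log K+p\log(\delta_k/\epsilon).
\end{align*}
By \eqref{eq:two}, the resulting bound is at most $C\delta_k^{\alpha-p}e^{C\sqrt z}$. Hence
\begin{align*}
\Reg_T\leq C_0T\epsilon^{1+\alpha}+Ce^{C\sqrt{\log K}}K\epsilon^{1+\alpha-p}\sum_{k:\,\delta_k>\epsilon}\left(\frac{\delta_k}{\epsilon}\right)^{1+\alpha-p}e^{C\sqrt{\log(\delta_k/\epsilon)}}.
\end{align*}
The sum is bounded by a constant because $p>1+\alpha$. Since $K\epsilon^{-p}=T$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zoom}]
We condition on the covariates, drop the arm index and write $\xi_t=(X_t,A_t)$ and $\Lambda=\log T$. We may assume that $T$ is large. The third step adapts the saturation argument of \cite{AG13}.

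\emph{Step 1: a uniform width.} Let $J$ be the least level with $s_J\leq1/T$. There are at most $T^C$ cubes of level at most $J$. By \eqref{eq:tail}, with probability at least $1-1/T$ all of them have $Z_Q\leq C\Lambda$. Given $t$ and $\xi$, apply \eqref{eq:conf} to $Q_i(\xi)$, where $i$ is the largest level not exceeding $J$ with $v_t(\xi)\leq C_1s_i^2$. Such a level exists by Lemma \ref{lem:var}. On the event above this gives $|m_t(\xi)-f(\xi)|\leq C\sqrt\Lambda(\sqrt{v_t(\xi)}+1/T)$. For a constant $C_2$ define
\begin{align*}
\omega_t(\xi)=C_2\sqrt\Lambda\left(\sqrt{v_t(\xi)}+1/T\right),\qquad\mathcal{E}_t=\{|G_t(\xi)-f(\xi)|\leq\omega_t(\xi)\text{ for all }\xi\in\Gamma_t\}.
\end{align*}
Call round $t$ \emph{regular} if $\Prob(\mathcal{E}_t^c\mid\F_{t-1})\leq T^{-4}$. The set $\Gamma_t$ has at most $T^C$ points. So for $C_2$ large enough, a Gaussian union bound shows that all rounds $t\leq T$ are regular with probability at least $1-1/T$. The expected number of rounds that are irregular, or in which $\mathcal{E}_t$ fails, is then at most $2$.

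\emph{Step 2: informative rounds.} Let $\delta_*=T^{-\beta/(2\beta+d_z)}\geq T^{-1/2}$. For $\rho\in[\delta_*,2L]$, let $j(\rho)$ be the least level $j$ with
\begin{align*}
2L2^{-j\beta}\leq\rho/16,\qquad C_2\sqrt\Lambda\left(\sqrt{C_1}\,s_j+1/T\right)<\rho/4.
\end{align*}
Then $j(\rho)$ is nonincreasing and $(C\rho)^{-1}\leq2^{\beta j(\rho)}\leq C\sqrt\Lambda/\rho$. Fix $\delta\in[\delta_*,2L]$ and $j=j(\delta)$. Call round $t$ \emph{informative} if $\omega_t(\xi_t)\geq\max\{\Delta(\xi_t),\delta\}/4$.

In an informative round, choose $\rho=2^k\delta$, $k\geq0$, with $\rho\leq\max\{\Delta(\xi_t),\delta\}<2\rho$. Then $v_t(\xi_t)>C_1s_{j(\rho)}^2$, and the cube $Q_{j(\rho)}(\xi_t)$ meets $\{\Delta\leq2\rho\}$. For each $\rho$ there are at most $\Lambda^C\rho^{-d_z/\beta}$ cubes of level $j(\rho)$ that meet this set. By Lemma \ref{lem:var}, each of them accounts for at most $\Lambda^C\rho^{-2}$ such rounds. The projection of each onto $[0,1]^d$ contains at most $\Lambda^C(\rho/\delta)^{d/\beta}$ cubes of level $j$. Hence for each cube $H\subset[0,1]^d$ of level $j$, the number of informative rounds with $X_t\in H$ is at most a deterministic number $n_H$, where
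\begin{align}\label{eq:inform}
\sum_Hn_H\leq\Lambda^C\sum_{\rho=2^k\delta}\rho^{-2-d_z/\beta}(\rho/\delta)^{d/\beta}\leq\Lambda^C\delta^{-2-d_z/\beta}.
\end{align}
The last step uses $d_z\geq d$.

\emph{Step 3: rounds with $\Delta(\xi_t)>\delta$.} We discard the rounds $t<2^{\beta j}$, of which there are at most $C\sqrt\Lambda/\delta$. Call a remaining round \emph{resolved} if some $\xi\in\Gamma_t$ has $\Delta(\xi)\leq\delta/2$ and $\omega_t(\xi)\leq\delta/4$. This property is $\F_{t-1}$-measurable. In a resolved round, $\mathcal{E}_t$ and $G_t(\xi_t)\geq G_t(\xi)$ imply $\omega_t(\xi_t)\geq\Delta(\xi_t)-3\delta/4$. If also $\Delta(\xi_t)>\delta$, the round is informative, and is counted by \eqref{eq:inform}.

It remains to count the regular unresolved rounds. For each $H$, choose a cube $P_H\subset[0,1]^D$ of level $j$ that projects onto $H$ and contains a zero of $\Delta$. Then $\Delta\leq\delta/16$ on $P_H$. If $X_t\in H$, there is a point $\xi_t^*\in\Gamma_t\cap P_H$, because $t\geq2^{\beta j}$. In an unresolved round $\omega_t(\xi_t^*)>\delta/4$, so $v_t(\xi_t^*)>C_1s_j^2$. Let $Z_H^*$ be the maximum of $Z_Q$ over the $j$ strict ancestors $Q$ of $P_H$. Lemma \ref{lem:scalar}(ii) gives
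\begin{align*}
p_t:=\Prob\big(G_t(\xi_t^*)>f(\xi_t^*)\mid\F_{t-1}\big)\geq1/\Psi(Z_H^*).
\end{align*}
Suppose that $G_t(\xi_t^*)>f(\xi_t^*)$ and that $\mathcal{E}_t$ occurs. Then $\omega_t(\xi_t)\geq\Delta(\xi_t)-\delta/16$, so the round is informative if $\Delta(\xi_t)>\delta/2$. If $\Delta(\xi_t)\leq\delta/2$, it is informative because it is unresolved. Thus a regular unresolved round is informative with conditional probability at least $p_t-T^{-4}$.

For large $T$ we have $1/\Psi(2\Lambda)\geq2T^{-4}$. So if $p_t\geq1/\Psi(2\Lambda)$, this conditional probability is at least $p_t/2$. The expected number of such rounds with $X_t\in H$ is therefore at most the expected sum of $2/p_t$ over the informative ones among them. By \eqref{eq:moment}, this is at most
\begin{align*}
2n_H\,\E\Psi(Z_H^*\wedge2\Lambda)\leq2n_H\,j\,e^{C\sqrt\Lambda}.
\end{align*}
A round with $p_t<1/\Psi(2\Lambda)$ requires $Z_H^*>2\Lambda$, which has probability at most $2jT^{-2}$. These rounds number at most $2j/T$ in expectation. Since $j\leq C\Lambda$, we conclude that
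\begin{align*}
\E\#\{t\leq T:\Delta(\xi_t)>\delta\}\leq\delta^{-2-d_z/\beta}e^{C\sqrt\Lambda}.
\end{align*}
Summing over $\delta=2^k\delta_*$ gives $\Reg_T\leq T\delta_*+\delta_*^{-1-d_z/\beta}e^{C\sqrt\Lambda}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\Lambda=\log T$, $h=2^{-j}$ and $\delta=Lh^\beta/8$, with $j$ to be chosen. Let $\Prob_0$ be the law of the first $T$ rounds when $f_1=0$ and $f_2=-\delta$, and let $N$ be the number of plays of arm 2. Constant functions satisfy Assumption \ref{as:model} with exponent $\gamma$. Proposition \ref{prop:count}, with $\gamma$ in place of $\beta$ and $z=\Lambda$, gives $\E_0N\leq\delta^{-2-d/\gamma}e^{C\sqrt\Lambda}$, where $C$ does not depend on $j$. Choose a cube $Q$ of level $j$ in which the expected number of these plays is at most $h^d\E_0N$.

Let $Q'$ be the set obtained by shrinking $Q$ by a factor $1/2$ about its center. Take a $(4/h)$-Lipschitz function $\psi$ with values in $[0,1]$, equal to $1$ on $Q'$ and to $0$ outside $Q$. Let $\Prob_1$ be the law when $f_1=0$ and $f_2=-\delta+2\delta\psi$. These functions satisfy Assumption \ref{as:model} with exponent $\beta$. By the chain rule, the Kullback--Leibler divergence satisfies
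\begin{align*}
\mathrm{KL}(\Prob_0,\Prob_1)\leq2\delta^2h^d\,\E_0N\leq h^{d(1-\beta/\gamma)}e^{C\sqrt\Lambda}.
\end{align*}
Take $j=\lceil C'\sqrt\Lambda\rceil$ with $C'$ so large that this is at most $1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$.

Now $\mu=T(h/2)^d=T^{1-o(1)}$, while $\E_0N=T^{o(1)}$. So with $\Prob_0$-probability tending to one, $N\leq\mu/4$ and at least $\mu/2$ covariates fall in $Q'$. For large $T$ this event has $\Prob_1$-probability at least $1/2$. On it, arm 1 is played at least $\mu/4$ times in $Q'$, where its gap is $\delta$. Hence $\Reg_T\geq\delta\mu/8\geq Te^{-C\sqrt\Lambda}$.
\end{proof}

\subsection{Reduction to a scalar white noise posterior}\label{sec:scalar}
Write $\Pi_t$ for the posterior before round $t$. The following inequalities hold along every sample path.

\begin{lemma}\label{lem:scalar}
There are a constant $B_1$ and an increasing function $\Psi$, with $\Psi(z)\leq e^{z+C\sqrt z+C}$, such that the following hold for every cube $Q$ of level $i$, every $x\in Q$ and all $a,t$.
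\begin{enumerate}
\item[(i)] If $v_{a,t}(x)\leq C_1s_i^2$, $z\geq1$ and $Z_{a,Q}\leq z$, then $\Pi_t(|F_a(x)-f_a(x)|\geq B_1\sqrt z\,s_i/2)\leq e^{-z}$.
\item[(ii)] If $C_1s_{i+1}^2<v_{a,t}(x)\leq C_1s_i^2$, then $\Pi_t(F_a(x)>f_a(x))\geq1/\Psi(Z_{a,Q})$.
\end{enumerate}
Moreover,
\begin{align}\label{eq:moment}
\E\big(\Psi(Z_{a,Q}\wedge z)\mid\F_0\big)\leq e^{C\sqrt z},\qquad z\geq1.
\end{align}
\end{lemma}

\begin{proof}
In case (i), \eqref{eq:conf} gives $|m_{a,t}(x)-f_a(x)|\leq\{\sqrt{2C_1z}+B(1+C_1)\}s_i$. The posterior probability that $|F_a(x)-m_{a,t}(x)|\geq\sqrt{2C_1z}\,s_i$ is at most $e^{-z}$. So we may take $B_1=4\sqrt{2C_1}+2B(1+C_1)$.

In case (ii), \eqref{eq:conf} gives
\begin{align*}
\frac{f_a(x)-m_{a,t}(x)}{\sqrt{v_{a,t}(x)}}\leq\sqrt{2Z_{a,Q}}+B_2,\qquad B_2=B(2+\sqrt{C_1}).
\end{align*}
A standard normal variable exceeds $y\geq0$ with probability at least $(2\pi)^{-1/2}e^{-(y+1)^2/2}$. So we may take $\Psi(z)=\sqrt{2\pi}\exp\{(\sqrt{2z}+B_2+1)^2/2\}$.

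Finally, \eqref{eq:tail} gives $\E(e^{Z_{a,Q}\wedge z}\mid\F_0)\leq1+\int_0^ze^y\,2e^{-y}dy=1+2z$, and \eqref{eq:moment} follows.
\end{proof}

The next lemma compares two arms on one cube. Inequality \eqref{eq:AG} in its proof is due to Agrawal and Goyal \cite{AG17}. We apply it separately at each level of the posterior variance.

\begin{lemma}\label{lem:cube}
Let $Q$ be a cube of level $j$ and let $z\geq1$. Suppose that $\inf_Qf_b-\sup_Qf_a\geq B_1\sqrt z\,s_j$ for two arms $a,b$. Then for every Borel set $S\subset Q$,
\begin{align*}
\E\#\{t\leq T:X_t\in S,\,A_t=a\}\leq Cs_j^{-2}e^{C\sqrt z}+Ce^{-z}\,\E\#\{t\leq T:X_t\in S\}.
\end{align*}
\end{lemma}

\begin{proof}
Condition on $\F_0$. We consider only the rounds $t\leq T$ with $X_t\in S$, and let $n$ be their number. Let $\theta$ be the midpoint of $\sup_Qf_a$ and $\inf_Qf_b$. Call an arm $c$ \emph{settled} in round $t$ if $v_{c,t}(X_t)\leq C_1s_j^2$. Let $\mathcal{L}_t$ be the event that all $K$ draws of round $t$ are at most $\theta$. If $A_t=a$, then one of the following occurs:
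\begin{enumerate}
\item arm $a$ is played and is not settled;
\item arm $a$ is settled and $G_{a,t}>\theta$;
\item arm $b$ is settled and $G_{b,t}\leq\theta$;
\item arm $b$ is not settled and $\mathcal{L}_t$ occurs.
\end{enumerate}
By Lemma \ref{lem:var}, the first case occurs at most $Cs_j^{-2}$ times. By Lemma \ref{lem:scalar}(i), the conditional probability of the second case given $\F_{t-1}$ is at most $e^{-z}+\one\{Z_{a,Q}>z\}$. By \eqref{eq:tail}, it therefore occurs at most $3ne^{-z}$ times in expectation. The same bound holds for the third case.

In the fourth case, Lemma \ref{lem:var} provides $i\in\{0,\dotsc,j-1\}$ with $C_1s_{i+1}^2<v_{b,t}(X_t)\leq C_1s_i^2$. We then say that the round has type $i$. Let $Q_i$ be the cube of level $i$ containing $Q$, and put $Z_i=Z_{b,Q_i}$ and $z_i=z+j-i$. Since $\theta<f_b(X_t)$, Lemma \ref{lem:scalar}(ii) shows that in a round of type $i$,
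\begin{align*}
p_t:=\Prob(G_{b,t}>\theta\mid\F_{t-1})\geq1/\Psi(Z_i).
\end{align*}
Arm $b$ is played whenever its draw exceeds $\theta$ and no other draw does. The draws are conditionally independent, so
\begin{align}\label{eq:AG}
\Prob(\mathcal{L}_t\mid\F_{t-1})\leq\Prob\Big(\max_{c\neq b}G_{c,t}\leq\theta\,\Big|\,\F_{t-1}\Big)\leq\frac{\Prob(A_t=b\mid\F_{t-1})}{p_t}.
\end{align}

A round of type $i$ with $1/p_t>\Psi(z_i)$ can exist only if $Z_i>z_i$. The expected number of such rounds, summed over $i$, is at most $\sum_i2ne^{-z_i}\leq2ne^{-z}$.

Let $\mathcal{T}_i$ be the set of the other rounds of type $i$. The event $\{t\in\mathcal{T}_i\}$ belongs to $\F_{t-1}$, and on it $1/p_t\leq\Psi(Z_i\wedge z_i)$. By Lemma \ref{lem:var} applied to $Q_{i+1}$, arm $b$ is played in at most $Cs_{i+1}^{-2}$ rounds of type $i$. Hence \eqref{eq:AG} and \eqref{eq:moment} give
\begin{align*}
\E\sum_{t\in\mathcal{T}_i}\one_{\mathcal{L}_t}\leq\E\sum_{t\in\mathcal{T}_i}\frac{\one\{A_t=b\}}{p_t}\leq Cs_{i+1}^{-2}\,\E\Psi(Z_i\wedge z_i)\leq Cs_j^{-2}e^{C\sqrt z}\,4^{-\beta(j-i)}e^{C\sqrt{j-i}}.
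\end{align*}
The sum of the right side over $i<j$ is at most $Cs_j^{-2}e^{C\sqrt z}$. Adding the four cases and averaging over the covariates completes the proof.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:conf}}\label{sec:confproof}
We use a mixture of exponential supermartingales, as in Robbins \cite{Robbins}, over a countable family of step functions. Passing from such a family to a continuum by unbiased random approximation is a form of Maurey's sampling argument; see Barron et al.~\cite{BHLL} for its use with code lengths. The point here is that one family serves for all designs.

\begin{proof}[Proof of Proposition \ref{prop:conf}]
Fix the arm $a$ and a cube $Q$ of level $i$. For given $t$ and $x\in Q$ we use the notation $w_r,W,c_P,u_P,q_j,v$ of Section \ref{sec:tech}, and we write $f=f_a$ and $e_r=y_r-f(x_r)$. Then
\begin{align*}
m_{a,t}(x)-f(x)=\Big\{\sum_rw_rf(x_r)-f(x)\Big\}+\sum_rw_re_r.
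\end{align*}

\emph{Step 1: the bias.} By Lemma \ref{lem:weights} the weights are nonnegative with sum $1-q_0$. The design points in $Q_j(x)\setminus Q_{j+1}(x)$ are within $2^{-j}$ of $x$ and have total weight at most $q_{j+1}$. A point that lies in every $Q_j(x)$ equals $x$. Using $q_j\leq\min\{1,v/s_j^2\}$, the term in braces is bounded in absolute value by
\begin{align*}
Lq_0+L\sum_{j\geq0}2^{-j\beta}q_{j+1}\leq\frac{2L}\tau\sum_{j\geq0}s_jq_j\leq\frac{2L}\tau\Big(\sum_{j\leq i}\frac v{s_j}+\sum_{j>i}s_j\Big)\leq C\frac L\tau\Big(s_i+\frac v{s_i}\Big).
\end{align*}
Here and in the rest of this proof, $C$ depends only on $d$ and $\beta$.

\emph{Step 2: definition of $Z_{a,Q}$.} Let $\mathcal{R}$ consist of $Q$, its siblings and the siblings of its ancestors. It is a partition of $[0,1]^d$, with at most $2^d$ cubes of each level $l\leq i$. Every cube $P$ that is not a strict ancestor of $Q$ lies in a unique $R=R(P)\in\mathcal{R}$. To such a cube we assign the length
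\begin{align*}
\ell_P=(d+2)\big\{1+(i-|R|)+(|P|-|R|)\big\}.
\end{align*}
Since $2^de^{-(d+2)}\leq1/10$, we have $\sum_Pe^{-\ell_P}\leq(1/10)(10/9)^2\leq1/8$. For a finitely supported array of integers $\nu=(\nu_P)$ indexed by these cubes, define
\begin{align*}
g_\nu=\sum_P\nu_P\,s_{R(P)}\one_P,\qquad\ell(\nu)=\sum_P|\nu_P|\ell_P.
\end{align*}
Then $\sum_\nu e^{-\ell(\nu)}\leq\prod_P(1+3e^{-\ell_P})\leq2$. By Assumption \ref{as:model}, each process
\begin{align*}
M_t(\nu)=\exp\sum_{t'\leq t}\one\{A_{t'}=a\}\Big(g_\nu(X_{t'})\varepsilon_{t'}-\tfrac12g_\nu(X_{t'})^2\Big)
\end{align*}
is a nonnegative supermartingale with $M_0(\nu)=1$. Put
\begin{align*}
Z=Z_{a,Q}=\sup_{t,\nu}\{\log M_t(\nu)-\ell(\nu)\}\geq0.
\end{align*}
Ville's maximal inequality, applied to $\sum_\nu e^{-\ell(\nu)}M_t(\nu)$, gives \eqref{eq:tail}. With a continuum of actions, omit the indicator and evaluate $g_\nu$ at $(X_{t'},A_{t'})$. The family is symmetric under $\nu\mapsto-\nu$, so along every sample path and for every $\nu$,
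\begin{align}\label{eq:mart}
\pm\sum_rg_\nu(x_r)e_r\leq Z+\frac12\sum_rg_\nu(x_r)^2+\ell(\nu).
\end{align}

\emph{Step 3: rounding.} Fix the sample path, a number $\lambda>0$ and a level $J\geq i$. Let $U$ be an auxiliary uniform variable on $[0,1)$. For $P\subset R\in\mathcal{R}$ with $|P|\leq J$, put
\begin{align*}
\phi_P=\lfloor\lambda u_P/s_R+U\rfloor.
\end{align*}
Define $\nu_R=\phi_R$ for $R\in\mathcal{R}$, $\nu_P=\phi_P-\phi_{P^+}$ for $P\subsetneq R$ with $|P|\leq J$, and $\nu_P=0$ for $|P|>J$. Then $g_\nu(y)=s_R\,\phi_{Q_J(y)}$ for $y\in R$. All $u_P$ are nonnegative by Lemma \ref{lem:weights}, so Lemma \ref{lem:round} applies. For $y\in R$ and $\bar u=u_{Q_J(y)}$, it gives
\begin{gather*}
\E_Ug_\nu(y)=\lambda\bar u,\qquad\E_Ug_\nu(y)^2\leq\lambda^2\bar u^2+\lambda s_R\bar u,\\
\E_U\ell(\nu)\leq\lambda\sum_{R\in\mathcal{R}}\frac1{s_R}\Big(u_R\ell_R+\sum_{P\subsetneq R}|c_P|\ell_P\Big).
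\end{gather*}
Average \eqref{eq:mart} over $U$ and let $J\to\infty$. Since $u_{Q_J(x_r)}\to w_r$ and $\sum_rw_r^2\leq v$, we obtain
\begin{align}\label{eq:round}
\lambda\Big|\sum_rw_re_r\Big|\leq Z+\frac{\lambda^2v}2+\lambda\sum_{R\in\mathcal{R}}\Theta_R,
\end{align}
where
\begin{align*}
\Theta_R=\frac{s_RW(R)}2+\frac1{s_R}\Big(u_R\ell_R+\sum_{P\subsetneq R}|c_P|\ell_P\Big).
\end{align*}

\emph{Step 4: summation over $\mathcal{R}$.} Let $R\neq Q$ have level $l$. It is disjoint from $Q_l(x)$, so $W(R)\leq q_l\leq v/s_l^2$. Also $u_R\leq v$, and for $k\geq1$,
\begin{align*}
\sum_{P\subset R,\,|P|=l+k}|c_P|=s_{l+k}^2W(R)\leq4^{-\beta k}v.
\end{align*}
Therefore $\Theta_R\leq C(1+i-l)v/s_l=C(1+i-l)2^{-\beta(i-l)}v/s_i$. The sum of these terms is at most $Cv/s_i$.

For $R=Q$ we have $W(Q)\leq1$ and $u_Q\leq v$, and the sum of $|c_P|$ over the subcubes of level $i+k$ is at most $2\cdot4^{-\beta k}s_i^2$. Hence $\Theta_Q\leq C(s_i+v/s_i)$.

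Inequality \eqref{eq:round} holds for every $\lambda>0$ with the same $Z$. Dividing by $\lambda$ and minimizing over it gives
\begin{align*}
\Big|\sum_rw_re_r\Big|\leq\sqrt{2Zv}+C(s_i+v/s_i).
\end{align*}
Together with Step 1, this proves \eqref{eq:conf}.
\end{proof}

\section{Technical lemmas}\label{sec:tech}
The first lemma is a deterministic statement about \eqref{eq:post}, with $\sigma=1$. Fix any design $x_1,\dotsc,x_N$ and a point $x$, and let $w$ and $v$ be the weights and the variance in \eqref{eq:post}. Define
\begin{gather*}
W(P)=\sum_{r:\,x_r\in P}w_r,\qquad q_j=1-W(Q_j(x)),\\
c_P=s_P^2\{\one_P(x)-W(P)\},\qquad u_P=\sum_{P'\supseteq P}c_{P'}.
\end{gather*}
The function
\begin{align*}
u(y)=\lim_{j\to\infty}u_{Q_j(y)}=\kappa(x,y)-\sum_rw_r\kappa(x_r,y)
\end{align*}
is the posterior covariance of $F(x)$ and $F(y)$. By the definitions of $v$ and $w$, we have $u(x)=v$ and $u(x_r)=w_r$.

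The sign property below is closely related to the theorem of Mart\'inez et al.~\cite{MMS} on inverses of ultrametric matrices. We give a direct proof by the truncation argument familiar from Dirichlet forms.

\begin{lemma}\label{lem:weights}
We have $0\leq u_P\leq v$ for every cube $P$. Moreover,
\begin{align*}
w_r\geq0,\qquad\sum_rw_r\leq1,\qquad\sum_rw_r^2\leq v,\qquad0\leq q_j\leq\min\{1,v/s_j^2\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the Hilbert space of arrays $h=(h_P)$ with
\begin{align*}
\|h\|_{\mathcal{H}}^2=\sum_P(h_P-h_{P^+})^2/s_P^2<\infty,
\end{align*}
where $h_{P^+}=0$ when $P=[0,1]^d$. By the Cauchy--Schwarz inequality, the series $h(y)=\sum_{P\ni y}(h_P-h_{P^+})$ converges absolutely, and it equals $\lim_jh_{Q_j(y)}$. The array $u$ belongs to $\mathcal{H}$, since $\sum_{|P|=j}\{\one_P(x)-W(P)\}^2\leq(1+\sum_r|w_r|)^2$. For every $h\in\mathcal{H}$,
\begin{align*}
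\langle u,h\rangle_{\mathcal{H}}=\sum_P\{\one_P(x)-W(P)\}(h_P-h_{P^+})=h(x)-\sum_ru(x_r)h(x_r).
\end{align*}
Taking $h=u$ gives $\|u\|_{\mathcal{H}}^2+\sum_rw_r^2=v$. The identity also shows that $u$ is the unique minimizer of
\begin{align*}
h\mapsto\|h\|_{\mathcal{H}}^2+\sum_rh(x_r)^2-2h(x).
\end{align*}
Replace each $u_P$ by its projection onto $[0,v]$. This projection is a contraction that fixes $0$ and $v$. So it does not increase the first two terms, and it leaves the third unchanged. By uniqueness, $0\leq u_P\leq v$ for all $P$.

It follows that $w_r=u(x_r)\geq0$. For $P=[0,1]^d$ we get $s_0^2(1-\sum_rw_r)=u_P\geq0$. Hence $0\leq q_j\leq1$. Finally $v=u(x)=\sum_js_j^2q_j$, which gives $q_j\leq v/s_j^2$.
\end{proof}

\begin{lemma}\label{lem:var}
We always have $v_{a,t}(x)\leq C_1s_0^2$. For every arm $a$ and cube $Q$, the number of rounds with $X_t\in Q$, $A_t=a$ and $v_{a,t}(X_t)>C_1s_Q^2$ is at most $\lceil s_Q^{-2}\rceil\leq Cs_Q^{-2}$. With a continuum of actions, the same bound holds for the rounds with $\xi_t\in Q$ and $v_t(\xi_t)>C_1s_Q^2$.
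\end{lemma}

\begin{proof}
The first bound holds for the prior variance $\sum_js_j^2$. For the second, let $Q$ have level $j$, let $x\in Q$, and suppose that $Q$ contains $N'\geq s_j^{-2}$ design points. By Lemma \ref{lem:weights}, $|c_P|\leq s_P^2$ for all $P$. So $|u(y)-u_Q|\leq\sum_{l>j}s_l^2$ for all $y\in Q$, and each design point in $Q$ has weight at least $v-2\sum_{l>j}s_l^2$. The weights are nonnegative with sum at most one, whence
\begin{align*}
v\leq\frac1{N'}+2\sum_{l>j}s_l^2\leq C_1s_j^2.
\end{align*}
Thus each round to be counted adds a design point to $Q$ at a time when $Q$ contains fewer than $s_j^{-2}$ of them.
\end{proof}

\begin{lemma}\label{lem:round}
Let $U$ be uniform on $[0,1)$ and let $b,b'\geq0$. Then
\begin{align*}
\E\lfloor b+U\rfloor=b,\qquad\E\lfloor b+U\rfloor^2\leq b^2+b,\qquad\E\big|\lfloor b+U\rfloor-\lfloor b'+U\rfloor\big|=|b-b'|.
\end{align*}
\end{lemma}

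\begin{proof}
The variable $\lfloor b+U\rfloor-\lfloor b\rfloor$ is Bernoulli with parameter $b-\lfloor b\rfloor\leq b$, which gives the first two claims. The third follows from the first, because the difference has constant sign.
\end{proof}

\end{document}
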